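\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\DD{{\cal D}}
\def\HH{{\cal H}}
\def\LL{{\cal L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}

\title{A short proof of the spectral gap for the self-similar
  fragmentation and growth-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of C\'aceres, Ca\~nizo and
  Mischler on exponential relaxation for the self-similar fragmentation
  and growth-fragmentation equations, when the fragmentation
  coefficient is comparable to a power of the size of the breaking
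  particle. A single flux identity replaces the asymptotic analysis of
  the eigenfunctions. The entropy-entropy dissipation inequality then
  follows by integrating $(p+q)^2 \le 2p^2+2q^2$, with no upper
  restriction on the power. An energy estimate and Duhamel's formula
  carry the decay over to $L^2$ spaces with a polynomial weight of any
  order $k>3$, without loss in the rate.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

This paper concerns the large-time behavior of a density $g_t(x)$ of
particles of size $x>0$ which grow at speed $a(x)$ and break into
smaller ones:
\begin{equation}
  \label{eq:main}
  \partial_t g_t + \partial_x (a g_t) + (\lambda + B) g_t = \LL_+ g_t,
  \qquad (a g_t)(0) = 0, \qquad g_0 = g_{in}.
\end{equation}
The gain term and the total fragmentation rate are built from a
coefficient $b(y,x)$, $0<x<y$, by
\begin{equation}
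  \label{eq:B}
  \LL_+ g(x) := \int_x^\infty b(y,x) g(y)\,dy,
  \qquad
  B(y) := \int_0^y \frac{x}{y}\, b(y,x)\,dx.
\end{equation}
We treat two models: \emph{growth-fragmentation}, where $a(x)=1$, and
\emph{self-similar fragmentation}, where $a(x)=x$.

\paragraph{Asymptotic behavior}

The constant $\lambda$ is the principal eigenvalue. It comes with a
positive steady state $G$ and a positive dual eigenfunction $\phi$:
\begin{gather}
  \label{eq:G}
  (aG)' + (\lambda + B) G = \LL_+ G,
  \qquad (aG)(0) = 0, \qquad \int_0^\infty G = 1,
  \\
  \label{eq:phi}
  \Lambda^* \phi = 0, \qquad \int_0^\infty G\phi = 1,
\end{gather}
where
\[
  \Lambda^*\psi := a\psi' - (\lambda+B)\psi + \LL_+^*\psi,
  \qquad
  \LL_+^*\psi(y) := \int_0^y b(y,x)\psi(x)\,dx.
\]
Solutions of \eqref{eq:main} are given by a positive contraction
semigroup $S_t$ on $L^1_\phi := L^1(\phi\,dx)$, which fixes $G$ and
conserves $\int \phi g$. Its standard construction is recalled in the
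Appendix. The problem is to show that $g_t = S_t g_{in}$ approaches $G$
exponentially fast when $\int \phi g_{in} = 1$.

\paragraph{Entropy}

Let $H := L^2(\phi\,G^{-1}dx)$, and let
$\Pi g := g - (\int \phi g)\,G$. The operator $\Pi$ commutes with
$S_t$, and on $H$ it is the orthogonal projection onto $G^\perp$. With
$u := g/G$, the entropy and its dissipation are
\begin{align*}
  H_2[g|G] &:= \int_0^\infty \phi\, G\, (u-1)^2\,dx = \norm{g-G}_H^2,
  \\
  D^b[g|G] &:= \iint_{0<x<y} \phi(x)\, b(y,x)\, G(y)\,
  (u(x)-u(y))^2\,dx\,dy.
\end{align*}
They are linked by the relative entropy identity of Michel, Mischler
and Perthame \cite{MMP}, also checked in the Appendix:
\begin{equation}
  \label{eq:gre}
  \frac{d}{dt} \norm{\Pi g_t}_H^2 = - D^b[g_t|G].
\end{equation}
Thus an inequality $H_2 \le C D^b$ yields exponential decay in $H$.

\paragraph{Assumptions on the fragmentation coefficient}

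\begin{hyp}
  \label{hyp:b}
  The function $b$ is measurable and, for some $0 < b_0 \le b_1$,
  \begin{equation}
    \label{eq:b}
    b_0\, y^{\gamma-1} \le b(y,x) \le b_1\, y^{\gamma-1}
    \qquad (0<x<y),
  \end{equation}
  where $\gamma > 0$ if $a(x)=x$, and $\gamma \ge 0$ if $a(x)=1$.
\end{hyp}

\begin{hyp}
  \label{hyp:kappa}
  For some $\kappa>1$ and all $y>0$, one has
  $\int_0^y b(y,x)\,dx = \kappa B(y)$.
\end{hyp}

In particular $b_0 x^\gamma \le 2B(x) \le b_1 x^\gamma$. The
assumptions of the main theorem of \cite{CCM} imply both hypotheses,
with $b_0 = P_m B_m$ and $b_1 = P_M B_M$ in the notation of that paper.
Hypothesis \ref{hyp:kappa} serves only to quote the existence theorem
below.

\paragraph{Previous results}

The eigenelements are provided by Doumic and Gabriel
\cite[Theorem 1 and Lemma 1]{DG}. Their result is written for
$\kappa=2$, with the observation that it holds for any $\kappa>1$. See
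also \cite{EMR} for the self-similar case.

\begin{thm}[\cite{DG}]
  \label{thm:existence}
  Under Hypotheses \ref{hyp:b} and \ref{hyp:kappa}, problem
  \eqref{eq:G}--\eqref{eq:phi} has a unique solution
  $(\lambda,G,\phi)$ with $G,\phi \ge 0$. It satisfies $\lambda>0$,
  $G,\phi>0$ on $(0,\infty)$, and $x^p a G \in W^{1,1}(0,\infty)$ for
  all $p \ge 0$. The function $\phi$ is locally Lipschitz on
  $[0,\infty)$ and grows at most polynomially. If $a(x)=1$, then
  $\phi(0)>0$. If $a(x)=x$, then $\lambda=1$ and $\phi$ is a multiple
  of $x$.
\end{thm}

Exponential convergence for constant or nearly constant $B$ was
obtained in \cite{PR,LP}. C\'aceres, Ca\~nizo and Mischler \cite{CCM}
reached unbounded rates by proving the entropy-entropy dissipation
inequality. Their proof averages over chains of reactions, in the
spirit of \cite{DS}. It relies on two-sided exponential bounds for $G$,
obtained with the help of moment recursions, and on bounds for $\phi$,
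obtained from truncated eigenproblems. They then enlarge the space by
an abstract theorem from \cite{GMM}.

Balagu\'e, Ca\~nizo and Gabriel \cite{BCG} extended this method to
variable growth rates, using finer asymptotics of the profiles. For the
coefficients considered here their result still needs $\gamma \le 2$,
and they leave open whether such a restriction is necessary. Gabriel
and Salvarani \cite{GS} gave a short proof of decay in $L^2(x\,dx)$ in
the particular case $a(x)=x$, $b(y,x)=2y^{\gamma-1}$, $\gamma \ge 2$.
Spectral methods \cite{MS,BG2} and Harris's theorem \cite{CGY} cover
other kernels, but they concern weighted $L^1$ spaces rather than the
entropy inequality.

\paragraph{Main results}

\begin{thm}
  \label{thm:main}
  Assume Hypotheses \ref{hyp:b} and \ref{hyp:kappa}, with $a(x)=1$ or
  $a(x)=x$, and set $X := \{ g \in H : \int \phi g = 1 \}$.
  \begin{enumerate}
  \item There is $\beta>0$ such that
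    \begin{equation}
      \label{eq:eed}
      H_2[g|G] \le \frac{1}{2\beta}\, D^b[g|G] \qquad (g \in X).
    \end{equation}
    For any such $\beta$ and any $g_{in} \in X$,
    \begin{equation}
      \label{eq:decay-H}
      \norm{g_t - G}_H \le e^{-\beta t} \norm{g_{in}-G}_H
      \qquad (t \ge 0).
    \end{equation}
  \item Let $0<\gamma \le 2$, $k>3$ and
    $\HH := L^2((\phi + x^k)\,dx)$. For any $\beta$ as in
    \eqref{eq:eed} there is $C \ge 1$ such that, for all
    $g_{in} \in \HH$ with $\int \phi g_{in} = 1$,
    \begin{equation}
      \label{eq:decay-HH}
      \norm{g_t - G}_\HH \le C e^{-\beta t} \norm{g_{in}-G}_\HH
      \qquad (t \ge 0).
    \end{equation}
  \end{enumerate}
\end{thm}

This contains \cite[Theorem 1.9]{CCM}. There, point 1 is proved for
$\gamma \in (0,2]$ if $a(x)=x$, and for $\gamma \in (0,2)$ or
$b(y,x)=\mathrm{const}/y$ if $a(x)=1$. Point 2 is proved for $k$ above
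a threshold $\bar k \ge 3$ and for rates below $\beta$, with
$\gamma \in (0,1)$ if $a(x)=1$. The estimate \eqref{eq:decay-H} is
printed there with $e^{-2\beta t}$; that form follows from ours on
halving $\beta$.

\paragraph{Strategy}

At equilibrium, growth carries as much upward through a given size as
fragmentation carries downward. By \eqref{eq:b}, the downward flux is
comparable to a product of two one-dimensional integrals. This lets us
compare $G$ and $\phi$ with
\begin{equation}
  \label{eq:TPhi}
  T(x) := \int_x^\infty y^{\gamma-1} G(y)\,dy,
  \qquad
  \Phi(x) := \int_0^x \phi(z)\,dz,
\end{equation}
without knowing how $G$ behaves at infinity. These comparisons say that
at large sizes the jumps out of a point dominate the jumps into it,
which is enough for \eqref{eq:eed}. For point 2 we add an absorption
term to the equation, prove fast decay by an energy estimate, and
remove the absorption by Duhamel's formula.

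Several ingredients have a history. Combining a local Poincar\'e
inequality with a drift condition is the scheme of \cite{BBCG}; see
\cite{CW} for nonlocal forms. The eigenvalue equations are integrated
over subintervals, for other purposes, in \cite{DG,BG1}. Comparison of
$\phi$ with linear functions appears in \cite{CCM,BCG}. Primitives of
the solution are used in \cite{PR,LP,GS}. The splitting of the
semigroup is that of \cite{Mouhot,GMM}, applied to these equations in
\cite{CCM}. The only results we use without proof are Theorem
\ref{thm:existence} and Hardy's inequality \cite[Theorem 330]{HLP}:
\begin{equation}
  \label{eq:hardy}
  \int_0^\infty x^m \Big( \int_x^\infty f \Big)^2 dx
  \le \frac{4}{(m+1)^2} \int_0^\infty x^{m+2} f^2\,dx
  \qquad (m>-1,\ f \ge 0).
\end{equation}

Section \ref{sec:edi} reduces \eqref{eq:eed} to conditions on the
profiles, Section \ref{sec:bounds} contains the flux identity and its
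consequences, and Section \ref{sec:proof} proves Theorem
\ref{thm:main}. Hypotheses \ref{hyp:b} and \ref{hyp:kappa} are in force
throughout, and integrals without limits are over $(0,\infty)$.

\section{Entropy dissipation inequalities}
\label{sec:edi}

\begin{lem}
  \label{lem:edi}
  Let $R,K,\eta>0$. Suppose that $G \le K$ on $(0,R)$, that $T/G$ is
  bounded on $(R,\infty)$, and that
  \begin{equation}
    \label{eq:drift}
    \frac{x^{\gamma-1}\Phi(x)}{2\phi(x)} - \frac{T(x)}{G(x)} \ge \eta
    \qquad (x>R).
  \end{equation}
  Then every $g \in H$ satisfies
  \[
    \norm{\Pi g}_H^2 \le
    \frac{1}{b_0}\Big( \frac{K}{T(R)} + \frac{2}{\eta} \Big) D^b[g|G].
  \]
\end{lem}

\begin{proof}
  We may assume that $D^b[g|G]$ is finite. By \eqref{eq:b},
  \[
    I := \int_R^\infty y^{\gamma-1} G(y)
    \int_0^y \phi(x) (u(x)-u(y))^2\,dx\,dy
    \le \frac{1}{b_0} D^b[g|G].
  \]
  The inner integral is finite for almost every $y>R$, so
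  $\int_0^R \phi u^2 < \infty$. Let $c$ be the mean of $u$ on $(0,R)$
  with respect to $\phi\,dx$, and put $v := u-c$. Since the mean
  minimizes the quadratic deviation, the inner integral is at least
  $\int_0^R \phi v^2$. Hence
  \begin{equation}
    \label{eq:local}
    T(R) \int_0^R \phi v^2 \le I.
  \end{equation}

  Next, integrate $\frac12 v(y)^2 \le (u(x)-u(y))^2 + v(x)^2$ against
  $\phi(x)\, y^{\gamma-1} G(y)$ over $\{y>R,\ 0<x<y\}$. This gives
  \[
    \frac12 \int_R^\infty x^{\gamma-1} G\, \Phi\, v^2
    \le I + T(R) \int_0^R \phi v^2 + \int_R^\infty \phi\, T v^2 .
  \]
  The last integral is finite, because $T/G$ is bounded there and
  $g \in H$. Move it to the left and use \eqref{eq:drift} and
  \eqref{eq:local} to get $\eta \int_R^\infty \phi G v^2 \le 2I$.
  Therefore
  \[
    \norm{\Pi g}_H^2 \le \norm{g - cG}_H^2 = \int \phi\, G v^2
    \le \frac{K}{T(R)}\, I + \frac{2}{\eta}\, I. \qedhere
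  \]
\end{proof}

\section{Bounds for the profiles}
\label{sec:bounds}

Besides $\Lambda^*\phi=0$, the definition of $B$ gives
\begin{equation}
  \label{eq:test}
  \Lambda^* x = a - \lambda x,
  \qquad
  \Lambda^* 1 = \int_0^x \Big(1-\frac zx\Big) b(x,z)\,dz - \lambda
  \ge \frac{b_0}{2} x^\gamma - \lambda.
\end{equation}
All our bounds come from inserting these three functions in the
following identity.

\begin{lem}[Flux identity]
  \label{lem:flux}
  If $\psi$ is a linear combination of $1$, $x$ and $\phi$, then for
  all $x>0$
  \begin{equation}
    \label{eq:flux}
    (aG\psi)(x) = \int_x^\infty G(y) \int_0^x b(y,z)\psi(z)\,dz\,dy
    - \int_x^\infty G\, \Lambda^*\psi.
  \end{equation}
\end{lem}

\begin{proof}
  By \eqref{eq:G},
  $(aG\psi)' = \psi\, \LL_+ G - G\, \LL_+^*\psi + G\,\Lambda^*\psi$.
  Integrate over $(x,\infty)$. By Theorem \ref{thm:existence}, all
  terms are integrable and $aG\psi$ vanishes at infinity. The first two
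  terms on the right become the integrals of $G(y) b(y,z)\psi(z)$ over
  $\{x<z<y\}$ and over $\{y>x,\ 0<z<y\}$. Their difference is minus the
  double integral in \eqref{eq:flux}.
\end{proof}

\subsection{Comparison with $T$ and $\Phi$}

\begin{prp}
  \label{prp:ratios}
  The profile $G$ is bounded, and
  \begin{equation}
    \label{eq:ratios}
    \frac{T(x)}{G(x)} \le \frac{2a(x)}{b_0\, x},
    \qquad
    \frac{\Phi(x)}{\phi(x)} \ge \frac{b_0}{2b_1}\, x
    \qquad (x \ge 1/\lambda).
  \end{equation}
  If $a(x)=x$, then moreover $b_0 T \le 2G \le b_1 T$ on $(0,\infty)$.
\end{prp}

\begin{proof}
  In both models $\Lambda^* x \le 0$ on $[1/\lambda,\infty)$. On this
  interval, \eqref{eq:flux} with $\psi=x$ and with $\psi=\phi$ gives,
  thanks to \eqref{eq:b},
  \[
    x\,aG \ge \frac{b_0}{2}\, x^2\, T,
    \qquad
    aG\phi \le b_1 \Phi\, T.
  \]
  These two inequalities imply \eqref{eq:ratios}.

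  If $a(x)=1$, then $G \in W^{1,1}$ is bounded. If $a(x)=x$, then
  $\Lambda^* x$ vanishes identically, and \eqref{eq:flux} with $\psi=x$
  gives $b_0 T \le 2G \le b_1 T$ everywhere. Thus
  $0 \le -T'/T \le \frac{b_1}{2} x^{\gamma-1}$, which is integrable
  near $0$. So $T$ is bounded, and so is $G$.
\end{proof}

\subsection{Bounds for $\phi$}

The next estimate is needed only for point 2 of Theorem \ref{thm:main}.

\begin{prp}
  \label{prp:phi}
  If $\gamma>0$, then $a/C \le \phi \le C(a+x)$ for some $C>0$.
\end{prp}

\begin{proof}
  This is clear if $a(x)=x$, so let $a(x)=1$. By \eqref{eq:test} there
  is $R>0$ such that $\Lambda^* x \le 0 \le \Lambda^* 1$ on
  $(R,\infty)$. Let $\psi$ be either $\phi - \epsilon$ or
  $x - \epsilon\phi$, so that $\Lambda^*\psi \le 0$ on $(R,\infty)$.
  For small $\epsilon>0$ we have
  \[
    \psi(R)>0,
    \qquad
    \delta := b_0 \int_0^R \psi_+ - b_1 \int_0^R \psi_- > 0.
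  \]
  If $\psi$ had a first zero $x>R$, then \eqref{eq:flux} and
  \eqref{eq:b} would give $0 = G(x)\psi(x) \ge \delta\, T(x) > 0$.
  Hence $\epsilon \le \phi \le x/\epsilon$ on $[R,\infty)$. On $[0,R]$,
  the function $\phi$ is continuous and positive.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Exponential convergence in the entropy norm}

\begin{proof}[Proof of point 1 of Theorem \ref{thm:main}]
  In both models $a(x)/x^{1+\gamma} \to 0$ as $x \to \infty$. By
  \eqref{eq:ratios}, for $R \ge \max\{1,1/\lambda\}$ large enough and
  $x>R$, we have $T/G \le 2/b_0$ and
  \[
    \frac{x^{\gamma-1}\Phi}{2\phi} - \frac{T}{G}
    \ge x^\gamma \Big( \frac{b_0}{4b_1}
    - \frac{2a(x)}{b_0\, x^{1+\gamma}} \Big)
    \ge \frac{b_0}{8b_1}.
  \]
  As $G$ is bounded, Lemma \ref{lem:edi} applies and proves
  \eqref{eq:eed}.

  Now take any $\beta$ satisfying \eqref{eq:eed}. For $f \in H$, apply
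  \eqref{eq:eed} to $G+\Pi f \in X$. Adding a multiple of $G$ does not
  change $D^b$, so $2\beta \norm{\Pi f}_H^2 \le D^b[f|G]$. Then
  \eqref{eq:gre} and Gronwall's lemma give
  \begin{equation}
    \label{eq:gap}
    \norm{S_t \Pi f}_H \le e^{-\beta t} \norm{\Pi f}_H
    \qquad (f \in H),
  \end{equation}
  which includes \eqref{eq:decay-H}.
\end{proof}

\subsection{Spaces with polynomial weight}

From now on $0<\gamma \le 2$ and $k>3$. Put $\theta := a + x^k$. By
Proposition \ref{prp:phi}, $\theta$ is comparable to $\phi+x^k$, so we
may take $\norm{f}_\HH^2 = \int \theta f^2$. The same proposition and
$k>3$ show that $\int \phi^2/\theta < \infty$, whence
$\HH \subset L^1_\phi$. Since $G$ is bounded and decays faster than any
power, we also have $G\theta \le Ca \le C\phi$ and
$G\phi \le C\theta$. These three facts give
\begin{equation}
  \label{eq:spaces}
  \norm{\Pi f}_\HH \le C \norm{f}_\HH,
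  \qquad
  \norm{f}_\HH \le C \norm{f}_H,
  \qquad
  \norm{Gf}_H \le C \norm{f}_\HH.
\end{equation}

For $M>0$, let $U_t$ be the positive semigroup of the equation with
absorption
\begin{equation}
  \label{eq:absorbed}
  \partial_t h + \partial_x(ah) + (\lambda + B + MG) h = \LL_+ h,
  \qquad (ah)(0)=0.
\end{equation}

\begin{lem}
  \label{lem:absorbed}
  For every $\alpha>0$ there are $M,C>0$ such that
  $\norm{U_t f}_\HH \le C e^{-\alpha t} \norm{f}_\HH$ for all
  $f \in \HH$ and $t \ge 0$.
\end{lem}

\begin{proof}
  By positivity and density we may take $f \ge 0$ continuous with
  compact support in $(0,\infty)$. Then $h := U_t f \ge 0$ is bounded
  and has bounded support (see the Appendix). Define
  \[
    N(x) := \int_x^\infty y\, h(y)\,dy,
    \qquad
    Q(x) := \int_x^\infty y^{\gamma-1} h(y)\,dy.
  \]
  We have $\LL_+ h \le b_1 Q$, and $N \ge x^{2-\gamma} Q$ because
  $\gamma \le 2$. Below, constants $C$ do not depend on $M$, nor on the
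  parameter $L$ of the second step.

  \smallskip\noindent\textbf{First step: the mass above size $x$.}
  Multiply \eqref{eq:absorbed} by the size and integrate over
  $(x,\infty)$. As in Lemma \ref{lem:flux}, fragmentation contributes
  $-\int_x^\infty h(y) \int_0^x z\, b(y,z)\,dz\,dy$. Dropping the
  nonpositive terms in $\lambda$ and $M$, we find
  \[
    \partial_t N \le x\,a h + \int_x^\infty a h
    - \frac{b_0}{2}\, x^2 Q.
  \]
  Each of $N$, $x\,ah$ and $\int_x^\infty ah$ has norm at most
  $C\norm{h}_\HH$ in $L^2(x^{k-4}dx)$. This follows from
  \eqref{eq:hardy} with $m=k-4>-1$ and from $x^{k-2}a^2 \le \theta$.
  Multiplying by $2x^{k-4}N$ and using $N \ge x^{2-\gamma}Q$, we obtain
  \begin{equation}
    \label{eq:N}
    \frac{d}{dt} \int x^{k-4} N^2
    \le C \norm{h}_\HH^2 - b_0 \int x^{k-\gamma} Q^2.
  \end{equation}

  \smallskip\noindent\textbf{Second step: the energy.}
  For $L \ge 0$ let $w := (1+e^{-Lx})\,a + x^k$. Then
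  $\theta \le w \le 2\theta$ and
  $aw' - a'w \le k\theta - La^2 e^{-Lx}$. Transport contributes
  $\int (aw'-a'w)h^2$ to the derivative of $\int wh^2$, so
  \begin{multline*}
    \frac{d}{dt} \int w h^2
    \le \int \big( k\theta - La^2 e^{-Lx} - b_0 x^{k+\gamma}
    - 2MG\theta \big) h^2
    \\
    + 2b_1 \int (2a + x^k)\, h\, Q.
  \end{multline*}
  For the last term, Young's inequality and \eqref{eq:hardy} with $m=0$
  or $m=1$ give
  \begin{gather*}
    2 \int a\,h\,Q \le \int a\,(h^2+Q^2)
    \le \int a\,(1+4x^{2\gamma})\, h^2,
    \\
    2b_1 \int x^k h\, Q \le \frac{b_0}{2} \int x^{k+\gamma} h^2
    + \frac{2b_1^2}{b_0} \int x^{k-\gamma} Q^2.
  \end{gather*}
  The remaining integral of $Q^2$ is the one dissipated in
  \eqref{eq:N}. We therefore set
  \[
    E := \int w h^2 + \frac{2b_1^2}{b_0^2} \int x^{k-4} N^2,
    \qquad\text{so that}\qquad
    \norm{h}_\HH^2 \le E \le C \norm{h}_\HH^2.
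  \]
  Adding up the estimates,
  \begin{equation}
    \label{eq:E}
    \frac{dE}{dt} + 2\alpha E
    \le \int \big( W - La^2 e^{-Lx} - 2MG\theta \big) h^2,
  \end{equation}
  where $W := C\theta + 8b_1 a\, x^{2\gamma} - \frac{b_0}{2} x^{k+\gamma}$.

  \smallskip\noindent\textbf{Third step: choice of $L$ and $M$.}
  Since $\gamma>0$ and $k>1+\gamma$, there are $R,K \ge 1$, independent
  of $L$ and $M$, with $W \le 0$ on $[R,\infty)$ and $W \le K\theta$ on
  $(0,R)$. If $a(x)=x$, Proposition \ref{prp:ratios} gives
  $2G \ge b_0 T(R)$ on $(0,R)$. We then take $L=0$ and
  $M = K/(b_0T(R))$. If $a(x)=1$, we take $L=6K$, so that
  $Le^{-Lx} \ge 2K \ge K\theta$ on $(0,1/L]$. We then choose $M$ with
  $2MG \ge K$ on $[1/L,R]$, where $G$ is continuous and positive. In
  both cases the right side of \eqref{eq:E} is nonpositive, and
  Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of point 2 of Theorem \ref{thm:main}]
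  Use Lemma \ref{lem:absorbed} with $\alpha=\beta+1$, and let
  $f := g_{in}-G = \Pi f$. Applying $\Pi$ to Duhamel's formula
  \begin{equation}
    \label{eq:duhamel}
    S_t f = U_t f + M \int_0^t S_{t-s} (G\, U_s f)\,ds
  \end{equation}
  gives
  $g_t - G = \Pi U_t f + M\int_0^t S_{t-s}\Pi(G\,U_s f)\,ds$. By
  \eqref{eq:spaces} and \eqref{eq:gap},
  \[
    \norm{g_t-G}_\HH
    \le C \norm{U_t f}_\HH
    + C \int_0^t e^{-\beta(t-s)} \norm{U_s f}_\HH\,ds
    \le C e^{-\beta t} \norm{f}_\HH. \qedhere
  \]
\end{proof}

\section{Appendix}

For completeness we recall the routine facts about the Cauchy problem
used above; compare \cite{EMR,MMP,BG2}. Let $\DD$ be the space of
measurable functions $f$ with bounded support and with $f/G$ bounded.
It is dense in $L^1_\phi$, $H$ and $\HH$.

\paragraph{The semigroups}

Fix $M \ge 0$, and let $Y_t(x) = x+t$ or $xe^t$ be the flow of $a$. Let
$V_t$ be the semigroup of \eqref{eq:absorbed} with the right side
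replaced by $0$. It is explicit along characteristics, and it is a
positive contraction on $L^1_\phi$ since $a\phi' \le (\lambda+B)\phi$.
Equation \eqref{eq:absorbed} is understood in the form
\[
  h_t = V_t f + \int_0^t V_{t-s} \LL_+ h_s\,ds.
\]
If $f \in \DD$ vanishes beyond $R$, the Picard iterates starting from
$0$ vanish beyond $Y_t(R)$. On bounded intervals $\LL_+^*\phi/\phi$ is
bounded, so $\LL_+$ is a bounded operator on $L^1_\phi(0,R')$ for every
$R'$. The iteration therefore converges, and it preserves positivity.
By \eqref{eq:G} we have $G \ge V_t G + \int_0^t V_{t-s}\LL_+G\,ds$, so
by induction $|f| \le CG$ implies $|h_t| \le CG$.

Thus $h_t \in \DD$, and $h$ solves a transport equation with an
integrable source. It is absolutely continuous along almost every
characteristic, which justifies the chain rule and the integrations by
parts in this paper. Testing against $\phi$ gives
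$\frac{d}{dt}\int \phi h_t = -M \int \phi G h_t$. The solution
operators hence extend to positive contraction semigroups on
$L^1_\phi$, namely $S_t$ for $M=0$ and $U_t$ for $M>0$. They are
related by the bounded perturbation formula \eqref{eq:duhamel}.
Finally, $S_t$ conserves $\int \phi f$ and satisfies $S_t G \le G$, so
$S_t G = G$.

\paragraph{The entropy identity}

For $g_{in} \in \DD$, the bounded function $u = g_t/G$ solves
\[
  G(x)\,(\partial_t u + a\,\partial_x u)(x)
  = \int_x^\infty b(y,x)\, G(y)\, (u(y)-u(x))\,dy.
\]
Multiply by $2\phi u$, integrate, and use
$(aG\phi)' = \phi\,\LL_+G - G\,\LL_+^*\phi$. The derivative of
$\norm{g_t}_H^2$ is then the integral of $\phi(x)b(y,x)G(y)$ over
$\{x<y\}$ against
\[
  u(x)^2 - u(y)^2 + 2u(x)(u(y)-u(x)) = -(u(x)-u(y))^2.
\]
Since $\norm{\Pi g}_H^2 = \norm{g}_H^2 - (\int \phi g)^2$, this proves
\eqref{eq:gre} for data in $\DD$. The estimate \eqref{eq:gap} and Lemma
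\ref{lem:absorbed} pass to general data by density and Fatou's lemma,
because $H$ and $\HH$ embed continuously in $L^1_\phi$.

\end{document}
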